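# A short proof of Heber's classification of asymptotically harmonic homogeneous Einstein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heber proved that a simply connected homogeneous Einstein manifold which is asymptotically harmonic is flat, rank-one symmetric or a Damek–Ricci space. We give a short proof from textbook facts. It uses no special functions, no control theory, no growth theory of Lie groups, and no quoted structure theory of Einstein solvmanifolds. The Jacobi equation is never solved. Rigidity comes from expanding a $2\times2$ determinant and integrating one identity.

## 1. Introduction

Let $M$ be a complete Riemannian manifold without conjugate points, and let $\gamma$ be the geodesic with unit initial vector $v$. Let $E_T$ be the Jacobi tensor on $\dot\gamma^\perp$ with $E_T(0)=I$ and $E_T(T)=0$. As $T\to\infty$, it converges to the *stable Jacobi tensor* $E$. The symmetric operator $U(v)=-E'(0)$ is the shape operator of the horosphere of $v$. The manifold is *asymptotically harmonic* if $\operatorname{tr}U(v)$ is a constant $h$.

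For a Lie algebra $\mathfrak n$ with an inner product and $Z\in\mathfrak n$, define a skew operator $J_Z$ by
$$\langle J_ZX,Y\rangle=\langle [X,Y],Z\rangle .$$
Suppose that $\mathfrak n=\mathfrak v\oplus\mathfrak z$ is an orthogonal sum of nonzero subspaces, with $\mathfrak z$ central and $[\mathfrak v,\mathfrak v]\subset\mathfrak z$. Suppose also that $J_Z^2=-I$ on $\mathfrak v$ for all unit $Z\in\mathfrak z$. Adjoin a unit vector $H\perp\mathfrak n$ with $\operatorname{ad}_H=\frac12 I$ on $\mathfrak v$ and $\operatorname{ad}_H=I$ on $\mathfrak z$. The resulting simply connected Lie group, with any positive multiple of its left-invariant metric, is a *Damek–Ricci space*.

**Theorem** (Heber [H2]). *For a noncompact, simply connected homogeneous Riemannian manifold $M$, the following are equivalent.*

*(i) $M$ is asymptotically harmonic and Einstein.*

*(ii) $M$ is flat, rank-one symmetric of noncompact type, or a nonsymmetric Damek–Ricci space.*

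### Previous work

Damek and Ricci [DR] proved that their spaces are harmonic. Druetta [Dr] and Benson, Payne and Ratcliff [BPR] obtained converses for harmonic solvmanifolds whose commutator subgroup is two-step nilpotent of codimension one. Nikolayevsky [N], independently of Heber, classified the homogeneous harmonic spaces of nonpositive curvature. His proof needs both harmonicity and the curvature sign, and it excludes one case by a computer-assisted Taylor expansion. As far as I know, Heber's is the only previous proof of the full theorem.

### What is new

The theorem is Heber's, and the contribution here is a simpler proof. The steps compare as follows.

| Step | In [H2] | Here |
|---|---|---|
| Solvable group | Two cases, one using volume growth and the characterization of Lie groups of polynomial growth | One argument, using only the absence of conjugate points (§3) |
| Rank one | Spectral theory of maximal solutions of algebraic Riccati equations | Diagonal entries of the Riccati equation (§4) |
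| Normal form | Quoted from [Do] and [H1] | Derived from the Ricci formula (§§4–5) |
| Jacobi fields | Curvature computation, then explicit hypergeometric solutions | Conservation of momentum (§6) |
| Rigidity | Gamma-function connection formulas and an analysis of their parameters | A $2\times2$ determinant and a Sturm comparison (§7) |

The main simplification is in the last two rows. The Jacobi equation becomes a first-order system on $[-1,1]$ with integrable coefficients, and the stable solutions are those vanishing at $1$. We normalize the fundamental matrix at the *other* endpoint, $-1$. Its monodromy there can be read off from the coefficients, so no explicit solutions are needed. We obtain an inequality for each $2\times2$ block, and the Einstein equation forces equality in all of them.

Several ideas are borrowed. I keep Heber's outline, the geodesics he took from Druetta, and his idea of continuing a product around a singular point and observing that no factor can blow up. The block decomposition appears in [H2] and [N], and our first-order system corresponds to a factorization in [H2]. Section 3 combines an argument of Wolf [W], as adapted in [H2], with the Busemann homomorphism of Croke and Schroeder [CS] (see also [IK]). The first claim of Lemma 2 is due to Dotti [Do]. Lemma 3 is a special case of results in [H1], and its proof uses Lauret's moment map identity [L]. Everything needed from these sources is proved below.

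## 2. Standard facts

We use the following classical results.

**(A) Stable tensors** [G, EO]. The tensor $E(t)$ is invertible for all $t$, and $-E'E^{-1}=U(\dot\gamma)$. Hence, with $R=R(\cdot,\dot\gamma)\dot\gamma$,
$$U'=U^2+R. \tag{1}$$

**(B) Lie theory** [K], [Ho, Ch. XV]. We use Lie's theorem and the Levi and Iwasawa decompositions. A connected semisimple Lie group with a faithful finite-dimensional representation has finite centre, so the factor $K$ of its Iwasawa decomposition is compact. In a connected Lie group $G$, every compact subgroup $K$ lies in a maximal compact subgroup $\hat K$. All maximal compact subgroups are conjugate, and $G/K$ is diffeomorphic to $\mathbb R^k\times\hat K/K$ for some $k$.

**(C) The Ricci formula** [B, 7.38]. For a left-invariant metric with orthonormal basis $e_i$,
$$\operatorname{Ric}(X,X)=-\tfrac12\sum_i|[X,e_i]|^2+\tfrac14\sum_{i,j}\langle[e_i,e_j],X\rangle^2-\tfrac12\operatorname{tr}(\operatorname{ad}_X^2)-\langle[H_0,X],X\rangle, \tag{2}$$
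where $H_0$ is defined by $\langle H_0,X\rangle=\operatorname{tr}\operatorname{ad}_X$.

**(D) The examples** [DR, BTV]. The spaces in (ii) have nonpositive curvature and are harmonic, meaning that the mean curvature of a geodesic sphere depends only on its radius. Harmonic spaces are Einstein. Symmetric Damek–Ricci spaces have rank one.

As in [H2], (D) gives (ii)⇒(i). Indeed, $-\operatorname{tr}E_T'(0)$ is the mean curvature of a sphere of radius $T$, so its limit does not depend on $v$.

From now on assume (i), and write $\operatorname{Ric}=-\kappa\langle\,,\rangle$. The trace of (1) gives $\operatorname{tr}U^2=\kappa$. If $\kappa=0$, then $U=0$, so $R=0$ by (1) and $M$ is flat. **We therefore assume $\kappa>0$.**

We also need the usual comparison: every symmetric solution $U_1$ of (1) defined along all of $\gamma$ satisfies
$$U_1(0)\le U(v). \tag{3}$$
To see this, note that $\langle\xi'+U_1\xi,\xi\rangle'=|\xi'+U_1\xi|^2\ge0$ for every normal Jacobi field $\xi$. Taking $\xi=E_Tx$, which vanishes at $T$, gives $U_1(0)\le -E_T'(0)$. Now let $T\to\infty$.

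## 3. A solvable group

**Lemma 1.** *$M$ is isometric to a solvable Lie group $S$ with a left-invariant metric.*

*Proof.* Since $M$ is simply connected and has no conjugate points, it is contractible and all its geodesics minimize. Let $G$ be the identity component of the isometry group, with Levi decomposition $G=\operatorname{Rad}(G)L$. We first show that $L$ meets the centre of $G$ trivially.

Let $\varphi\ne1$ be central. By homogeneity, $d(x,\varphi x)$ is a constant $\ell>0$. Fix $x_0$, and let $y$ be the midpoint of $[x_0,\varphi x_0]$. The broken geodesic from $y$ through $\varphi x_0$ to $\varphi y$ has length $\ell=d(y,\varphi y)$, so it has no corner. Hence $d(x_0,\varphi^kx_0)=k\ell$ for $k\ge 0$, and the monotone limit
$$\psi(x)=\lim_{k\to\infty}\bigl(d(x,\varphi^kx_0)-k\ell\bigr)$$
is finite.

The function $\psi$ is 1-Lipschitz and satisfies $\psi(\varphi x)=\psi(x)-\ell$. These two properties determine it up to a constant, because they force $-\nabla\psi(x)$ to be, almost everywhere, the unit vector pointing to $\varphi x$. For $g\in G$, the function $\psi\circ g$ has the same two properties. So $\chi(g)=\psi\circ g-\psi$ defines a homomorphism $G\to\mathbb R$ with $\chi(\varphi)\neq0$. Since $L=[L,L]$, we get $\varphi\notin L$.

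Thus $\operatorname{Ad}_G$ is faithful on $L$, and in an Iwasawa decomposition $L=N_LA_LK_L$ the group $K_L$ is compact. A contractible closed manifold is a point, so by (B) the isotropy groups of $G$ are maximal compact. Hence $K_L$ fixes a point $o$, and the solvable group $Q=\operatorname{Rad}(G)N_LA_L$ is transitive.

Let $\mathfrak k$ be the isotropy algebra at $o$. An element of $[\mathfrak q,\mathfrak q]\cap\mathfrak k$ acts on $T_oM=\mathfrak g/\mathfrak k$ by an operator that is skew and, by Lie's theorem, nilpotent. That operator is zero, and hence so is the element. We may therefore choose a complement $\mathfrak s$ to $\mathfrak q\cap\mathfrak k$ in $\mathfrak q$ which contains $[\mathfrak q,\mathfrak q]$. It is a subalgebra, and its group $S$ has an open orbit through $o$. An open orbit of a group of isometries is also closed. So $S\to M$ is a covering, hence a diffeomorphism. ∎

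## 4. Rank one

Put $\mathfrak n=[\mathfrak s,\mathfrak s]$ and $\mathfrak a=\mathfrak n^\perp$. Then $\mathfrak n$ is nilpotent and $H_0\in\mathfrak a$.

**Lemma 2.** *$H_0\ne0$ and $\mathfrak a=\mathbb RH_0$.*

*Proof.* Suppose $H_0=0$. Choose a nonzero abelian ideal $\mathfrak b$ and an orthonormal basis adapted to it. Put
$$\Theta=\sum_{e_i\in\mathfrak b,\ e_j\perp\mathfrak b}|[e_i,e_j]|^2 .$$
Sum (2) over the basis of $\mathfrak b$. The first term contributes $-\Theta/2$, the second contributes at least $\Theta/2$, and the others vanish. This contradicts $\kappa>0$. So $H_0\ne0$.

Let $A\in\mathfrak a$ be a unit vector, and split $B=\operatorname{ad}_A|_{A^\perp}$ into symmetric and skew parts, $B=B_s+B_a$. By Koszul's formula, $\exp tA$ is a geodesic and $\nabla_A=B_a$ on left-invariant fields orthogonal to $A$. We work along this geodesic in a left-invariant frame.

Right-invariant fields are Killing fields, so $e^{-tB}$ is a Jacobi tensor. Its covariant derivative is $-B_se^{-tB}$, so $B_s$ solves (1). By (3),
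$$P:=U(A)-B_s\ge0 .$$
Taking $A=H_0/|H_0|$ gives $h\ge|H_0|>0$.

Now let $A$ be arbitrary again. By invariance under $S$, the solution $U$ is also constant in our frame. Thus $U(A)$ and $B_s$ both solve $[B_a,X]=X^2+R$. Subtracting gives
$$P^2+PB+B^TP=0 .$$
It follows that $\ker P$ is $B$-invariant. In an orthonormal eigenbasis of $P$, with eigenvalues $p_i$, the diagonal entries of this equation read $p_i(p_i+2B_{ii})=0$. Hence
$$h=\sum_i(B_{ii}+p_i)=\sum_{p_i=0}B_{ii}-\sum_{p_i\ne0}B_{ii}.$$
The last two sums are the traces of $B$ on $\ker P$ and on $A^\perp/\ker P$. Therefore
$$h=\sum_i\pm\lambda_i(A)$$
for some choice of signs, where the $\lambda_i(A)$ are the real parts of the eigenvalues of $\operatorname{ad}_A$.

We do not need to know the signs. By Lie's theorem the $\lambda_i$ can be taken to be linear forms. Since $h\ne0$, the unit sphere of $\mathfrak a$ lies in finitely many affine hyperplanes that miss the origin. Each of them meets a great circle in at most two points. So the sphere contains no great circle, and $\dim\mathfrak a=1$. ∎

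## 5. Normal form

Let $H=H_0/|H_0|$ and $B=\operatorname{ad}_H|_{\mathfrak n}$. Put $D=\frac12(B+B^T)$ and $\tau=\operatorname{tr}D=|H_0|>0$. Let $N\subset S$ be the subgroup with Lie algebra $\mathfrak n$, and $\operatorname{Ric}_N$ its Ricci operator. Formula (2), applied to $H$ and to the vectors of $\mathfrak n$, gives
$$\kappa=\operatorname{tr}D^2,\qquad \operatorname{Ric}_N+\tfrac12[B,B^T]=\tau D-\kappa I. \tag{4}$$
For operators we write $|F|^2=\operatorname{tr}F^TF$.

**Lemma 3.** *$B$ is normal, and $D$ is a positive definite derivation of $\mathfrak n$.*

*Proof.* Regard the bracket as a tensor $\nu\in\mathfrak n^*\otimes\mathfrak n^*\otimes\mathfrak n$. The Lie algebra $\mathfrak{gl}(\mathfrak n)$ acts on such tensors by
$$(F\cdot\nu)(X,Y)=F\nu(X,Y)-\nu(FX,Y)-\nu(X,FY),$$
and the actions of $F$ and $F^T$ are adjoint. Derivations are the $F$ with $F\cdot\nu=0$.

For a symmetric operator $C$, formula (2) for $N$, written in an eigenbasis of $C$, gives $\operatorname{tr}(\operatorname{Ric}_NC)=\frac14\langle C\cdot\nu,\nu\rangle$. If $F$ is a derivation and $C=[F,F^T]$, this equals $\frac14|F^T\cdot\nu|^2$. Pairing (4) with this $C$ yields
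$$\tfrac14|F^T\cdot\nu|^2+\tfrac12\operatorname{tr}\bigl([B,B^T][F,F^T]\bigr)=\tau\operatorname{tr}\bigl([D,F]F^T\bigr). \tag{5}$$
For $F=B$ the right side vanishes and the left side is a sum of squares. So $B$ is normal and $B^T$ is a derivation. Hence $D$ is a derivation.

Suppose $DX=\lambda X$ with $X\neq0$ and $\lambda\le0$. Take $F=\operatorname{ad}_X|_{\mathfrak n}$. Then $[D,F]=\lambda F$, and (5) becomes
$$\tfrac14|F^T\cdot\nu|^2=\tau\lambda|F|^2\le0 .$$
So $F^T$ is a derivation and preserves the lower central series. Since $F$ maps each term of that series into the next, $F^TF$ is nilpotent, and thus $F=0$. Now (2) gives $\langle\operatorname{Ric}_NX,X\rangle\ge0$, whereas (4) gives the negative value $(\tau\lambda-\kappa)|X|^2$. This contradiction proves $D>0$. ∎

Write the points of $S$ as $n\exp(rH)$ with $n\in N$. Since $B$ is normal, $|e^{-rB}X|=|e^{-rD}X|$. So the metric on $M=N\times\mathbb R$ is
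$$dr^2+|e^{-rD}\,n^{-1}dn|^2 . \tag{6}$$
This is also the metric of the semidirect product defined by $D$, so we may assume $\operatorname{ad}_H|_{\mathfrak n}=D$. Rescale the metric so that the largest eigenvalue of $D$ is $1$.

## 6. The Jacobi equation

Fix a unit vector $Z$ with $DZ=Z$. It is central in $\mathfrak n$, because the eigenvalues of $D$ are positive and add under brackets. Both $D$ and $J=J_Z$ preserve $V=\mathfrak n\cap Z^\perp$. On $V$ we have
$$0<D\le I,\qquad DJ+JD=J,\qquad |J|^2=4\operatorname{tr}(D-D^2). \tag{7}$$
The second relation holds because $D$ is a symmetric derivation fixing $Z$. The third is (4) evaluated at $Z$, since $\langle\operatorname{Ric}_NZ,Z\rangle=\frac14|J|^2$.

Put $m(u)=1-u^2$. Let $Y:[-1,1]\to\operatorname{End}V$ solve
$$Y'=m^{D-I}(I+JY),\qquad Y(1)=0. \tag{8}$$
Since $D>0$, the coefficients are integrable on $[-1,1]$. So initial value problems have unique continuous solutions on the closed interval, even when posed at an endpoint.

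**Lemma 4.** *On $(-1,1)$ we have $\det Y=C(1+u)^\alpha(1-u)^\beta$ for real constants $\alpha,\beta$ and $C\ne0$.*

*Proof.* The metric (6) is invariant under left translations by $N$. Let $p\in\mathfrak n$ be the corresponding conserved momentum. The geodesic equations are then
$$n^{-1}\dot n=e^{2rD}w,\qquad \ddot r=-\langle De^{2rD}w,w\rangle,\qquad\text{where } w=\operatorname{Ad}(n)^Tp,\quad \dot p=0 .$$
Taking $p\in\mathbb RZ$ shows that $\Sigma=\exp(\mathbb RZ)\times\mathbb R$ is totally geodesic. It has metric $dr^2+e^{-2r}dz^2$, of curvature $-1$. It contains the unit speed geodesic $\gamma$ given by
$$n=\exp(uZ),\qquad u=\tanh t,\qquad e^{2r}=1-u^2,\qquad p=Z .$$

Linearize along $\gamma$ by taking $n=\exp(uZ+\varepsilon y(u))$ and $p=Z+\varepsilon q$, with $y(u),q\in V$ and $r$ unchanged. To first order, $w=Z+\varepsilon(q+Jy)$. The equation for $r$ still holds to first order, because $q+Jy\perp Z$. Since $du/dt=m$, the equation for $n$ becomes
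$$\frac{dy}{du}=m^{D-I}(q+Jy). \tag{9}$$
The parameters $(y(0),q)$ range over a space of dimension $2\dim V$, so this gives all Jacobi fields normal to $\Sigma$. By (6), their components in an orthonormal frame are $m^{-D/2}y$.

A stable field normal to $\Sigma$ is a limit, as $T\to\infty$, of solutions of (9) with $y(\tanh T)=0$. The parameters $(y(0),q)$ converge, so the convergence is uniform on $[-1,1]$. The limit therefore has $y(1)=0$, that is, $y=Yq$.

Thus the part of $E$ normal to $\Sigma$ is $m^{-D/2}Y$ times a constant matrix. The part tangent to $\Sigma$ is $e^{-t}$. On the other hand, asymptotic harmonicity and (A) give $\det E=e^{-ht}$. Since $e^{2t}=(1+u)/(1-u)$, the claim follows. ∎

## 7. Rigidity

**Lemma 5.** *The eigenvalues of $D$ lie in $\{\frac12,1\}$, and $J^2=-I$ on the $\frac12$-eigenspace.*

*Proof.* By (7), $J$ maps the $\rho$-eigenspace of $D$ into the $(1-\rho)$-eigenspace, and $J^2$ commutes with $D$. So $V$ is an orthogonal sum of invariant blocks of two kinds:

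- lines, on which $J=0$ and $D=\mu\in(0,1]$;
- planes, on which
$$D=\begin{pmatrix}\rho&0\\0&\sigma\end{pmatrix},\qquad J=\begin{pmatrix}0&-\theta\\ \theta&0\end{pmatrix},\qquad \rho\ge\sigma>0,\quad\rho+\sigma=1,\quad\theta>0 .$$

Accordingly $\det Y=\prod\delta$, with one factor $\delta$ for each block. By Lemma 4, no factor vanishes on $(-1,1)$.

Solutions of (8) continue analytically along paths in the punctured disc $0<|u+1|<2$. A tilde will denote the function on $(-1,1)$ obtained by continuing once counterclockwise around $-1$. By Lemma 4, this multiplies $\det Y$ by $e^{2\pi i\alpha}$. Hence
$$\prod|\tilde\delta/\delta|=1\quad\text{on }(-1,1). \tag{10}$$
We show that for each block, either $\tilde\delta=\delta$ or $|\tilde\delta/\delta|\to\infty$ as $u\to1$.

**Lines.** Here $\delta(u)=b(u)-b(1)$, where $b(u)=\int_{-1}^um^{\mu-1}$. We have $\tilde b=e^{2\pi i\mu}b$. If $\mu=1$, then $\tilde\delta=\delta$. If $\mu<1$, then $\delta\to0$ and $\tilde\delta\to(e^{2\pi i\mu}-1)b(1)\ne0$ as $u\to1$, so $|\tilde\delta/\delta|\to\infty$.

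**Planes.** Let $W$ be the fundamental matrix normalized at $-1$:
$$W=\begin{pmatrix}a&b\\c&f\end{pmatrix},\qquad W'=\theta\begin{pmatrix}0&-m^{\rho-1}\\ m^{\sigma-1}&0\end{pmatrix}W,\qquad W(-1)=I. \tag{11}$$
Then $\det W=1$. Denote values at $u=1$ by a subscript $1$. Substitution in (8) shows that $Y=(W-W_1)(JW_1)^{-1}$ on the block. So
$$\theta^2\delta=(a-a_1)(f-f_1)-(b-b_1)(c-c_1). \tag{12}$$
By (11), the two rows of $W-W_1$ are $O((1-u)^\rho)$ and $O((1-u)^\sigma)$. Hence $\delta=O(1-u)$.

Put $\omega=e^{2\pi i\rho}\ne1$. Going around $-1$ multiplies $m^{\rho-1}$ by $\omega$ and $m^{\sigma-1}$ by $\bar\omega$. In other words, it conjugates the coefficient matrix in (11) by $\operatorname{diag}(\omega,1)$. It does the same to each term of the Picard series for $W$, integrated along radii from $-1$. This series converges locally uniformly, because the coefficients are $O(|1+u|^{\sigma-1})$ near $-1$. Therefore
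$$\tilde a=a,\qquad\tilde b=\omega b,\qquad\tilde c=\bar\omega c,\qquad\tilde f=f .$$
Expanding (12) gives
$$\theta^2(\tilde\delta-\delta)=(\omega-1)\,c_1b+(\bar\omega-1)\,b_1c. \tag{13}$$
There are three cases.

- If $b_1=c_1=0$, then $\tilde\delta=\delta$.
- If $b_1c_1\ne0$, the right side of (13) tends to $-|\omega-1|^2b_1c_1\ne0$.
- Suppose exactly one of $b_1,c_1$ vanishes. Then $a_1f_1=1$. If $b_1=0$, then $b(u)=\theta\int_u^1m^{\rho-1}f$ has exact order $(1-u)^\rho$. If $c_1=0$, then $c(u)=-\theta\int_u^1m^{\sigma-1}a$ has exact order $(1-u)^\sigma$. The right side of (13) has that same order.

Since $\delta=O(1-u)$ and $\rho,\sigma<1$, the last two cases give $|\tilde\delta/\delta|\to\infty$.

This proves the dichotomy. By (10), no ratio can tend to infinity. Hence **$\mu=1$ on every line, and $b(1)=0$ on every plane.**

**Sturm comparison.** On a plane, (11) gives $b'=-\theta m^{\rho-1}f$ and $f'=\theta m^{-\rho}b$. It follows that
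$$\bigl(\theta m^\rho f-2\rho ub\bigr)'=(\theta^2-2\rho)\,b .$$
Since $f(-1)=1$, the function $b$ is negative just to the right of $-1$. Since $b(1)=0$, it has a first zero $u_0\in(-1,1]$. Integrating up to $u_0$ gives
$$(\theta^2-2\rho)\int_{-1}^{u_0}b\,du=\theta\, m(u_0)^\rho f(u_0).$$
The right side is zero if $u_0=1$, and equals $-m(u_0)b'(u_0)\le0$ otherwise. The integral is negative, so $\theta^2\ge2\rho$. Thus on every plane
$$\theta^2\ \ge\ 2\rho\ \ge\ 1\ \ge\ 4\rho\sigma .$$

Since $\mu=1$ on all lines, the Einstein relation in (7) reads $\sum\theta^2=\sum4\rho\sigma$, summed over the planes. So equality holds throughout, and every plane has $\rho=\sigma=\frac12$ and $\theta=1$. ∎

**End of the proof of the theorem.** Let $\mathfrak v$ and $\mathfrak z$ be the eigenspaces of $D$ on $\mathfrak n$ for $\frac12$ and $1$. By Lemma 5, $\mathfrak n=\mathfrak v\oplus\mathfrak z$. Since $D$ is a derivation, $\mathfrak z$ is central and $[\mathfrak v,\mathfrak v]\subset\mathfrak z$. The unit vector $Z\in\mathfrak z$ was arbitrary, so $J_Z^2=-I$ on $\mathfrak v$ for all such $Z$.

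If $\mathfrak v=0$, then (6) is the metric of real hyperbolic space. Otherwise $M$ is a Damek–Ricci space, which by (D) is either rank-one symmetric or nonsymmetric. This proves (i)⇒(ii). ∎
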